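# One move suffices: vertex links and the Grushko decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suraj Krishna M S proved that a tubular graph of graphs can be transformed in polynomial time into a homotopy equivalent one that is a point, is Brady–Meier, or visibly splits over the trivial group. We prove this with a single move: delete a vertex and cone off each 2-connected block of its link. The proof uses no case analysis of links and no CAT(0) geometry. The algorithm takes quadratic time, and it also computes the Grushko decomposition of any graph of free groups with cyclic edge groups.

## 1. The theorem

A *graph with tubes* is obtained from a finite simplicial graph $\Gamma$, possibly disconnected, by attaching finitely many annuli, called *tubes*. Each boundary circle is attached along an immersed closed edge path. The components of $\Gamma$ are the *vertex graphs*.

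Such a space is a *tubular graph of graphs* if it is connected and the two attaching paths of each tube have equal length. Each tube is then given as a ring of squares. This square complex is *Brady–Meier* if every vertex link $\Lambda$ is connected, and $\Lambda\setminus\sigma$ is nonempty and connected for every closed simplex $\sigma$ of $\Lambda$.

Complexes are given by incidence lists, and time is measured on a unit-cost random access machine.

**Theorem 1.** *Let $X$ be a tubular graph of graphs with $N$ cells, of which $n$ are squares. In time $O(N+n^2)$ one can construct a homotopy equivalent tubular graph of graphs*
$$Z=Y_1\vee\dots\vee Y_k\vee R_r\qquad(k,r\ge 0).$$
*Here $R_r$ is a wedge of $r$ cycles of length three. The $Y_i$ are Brady–Meier tubular graphs of graphs with infinite fundamental groups and at most $n$ squares in total.*

*Consequently $Z$ is a point, or $Z$ is Brady–Meier, or the wedge vertex has disconnected link and splits $\pi_1X$ nontrivially over the trivial group. No vertex graph of $Z$ has a leaf, and no edge of $Z$ lies in exactly one square.*

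This contains the main theorem of [K] (Theorem 5.3 there). The last sentence excludes the "hanging trees" and "rudimentary edges" of [K], so in the third outcome $Z$ is "wedge-like" in the sense of that paper. The splitting is a nontrivial free product, as in the introduction of [K], unless $Z$ is a circle. In that case it is the HNN splitting of $\mathbb Z$.

### Previous proofs

Simplifying at a cut vertex of a link is an idea of Whitehead [Wh]. The proof in [K] is a seven-step algorithm. It removes hanging trees and rudimentary tubes, and opens edges at cut vertices of links. Separate propositions treat edges in no square, edges in one square, and disconnected links. The last of these uses hyperplanes in CAT(0) complexes.

The shortest route I know in the literature is the unfolding method of Wilton [W2] and Louder–Wilton [LW, §3]. It distinguishes four defects of a link: having at most one vertex, being disconnected, having a leaf, and having a cut vertex. Each defect has its own move [W3, §4]. The method gives wedge decompositions of 2-complexes [W3, Lemma 4.6] and of nonpositively curved square complexes [W4, Proposition 2.31]. To obtain Theorem 1 from these, one must still recover the tubular structure and bound the running time.

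Vertex splittings were also used by McCammond [Mc, §3] to make links connected. Babson, Hoffman and Kahle [BHK, §4] used two kinds of splitting to make links 2-connected.

### What is new

The contribution is the proof, which occupies Sections 2 and 3. It makes three simplifications.

1. **One move replaces pruning, collapsing, cutting and unfolding.** It has the same definition for every link. One argument controls the homotopy type and one count proves termination.
2. **The tubular structure is not maintained.** The intermediate complexes are arbitrary simplicial 2-complexes. At the end the tubes reappear automatically, because each one survives whole or not at all.
3. **Euler characteristic shows that the splitting is nontrivial.** No curvature, hyperplanes, ends or Bass–Serre theory are needed.

The proof quotes only textbook homotopy theory and the block decomposition of a graph. It gives the full decomposition [K, Corollary 5.4] in a single run. Section 4, which is not needed for Theorem 1, obtains the general Grushko algorithm [K, Theorem 7.1] from the same move.

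## 2. The move

A graph is *2-connected* if it has at least three vertices and deleting any one vertex leaves a connected graph. By a *block* we mean a maximal 2-connected subgraph, so bridges and isolated vertices are not blocks. Distinct blocks share no edge. Every finite connected graph is built from one vertex by wedging on its blocks and bridges one at a time [D, §3.1]. The blocks can be found in linear time [HT].

Let $K$ be a finite simplicial complex of dimension at most two, and let $v$ be a vertex with link $L$. Write $K-v$ for the subcomplex of simplices not containing $v$, and $v*L$ for the cone on $L$. Then $K=(K-v)\cup(v*L)$.

> **The move.** If $L$ is not 2-connected, replace $K$ by
> $$K'=(K-v)\ \cup\bigcup_{B\text{ a block of }L} v_B*B,$$
> where the $v_B$ are distinct new vertices.

For example, the move prunes a leaf if $L$ is a point, and deletes the triangles at $v$ if $L$ is a path. It cuts $K$ at $v$ if $L$ is two disjoint cycles, and unfolds an edge if $L$ is a figure eight. We never need to distinguish these situations.

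Sending each $v_B$ to $v$ defines a simplicial map $K'\to K$. It preserves the dimension of each simplex. It is injective on the set of triangles, since blocks share no edge.

Call a map $Y\to K$ an *equivalence up to arcs* if it extends to a homotopy equivalence $Y^+\to K$, where $Y^+$ is obtained from $Y$ by attaching finitely many 0-cells and 1-cells. Such maps are closed under composition, because homotopy equivalences extend over attached cells [Mi, Lemmas 3.6 and 3.7].

**Lemma 2.** *The map $K'\to K$ is an equivalence up to arcs.*

*Proof.* Each component of $C=L\cup\bigcup_B v_B*B$ is an iterated wedge of cones and edges, so it is contractible. Put back $v$, together with one edge from $v$ to each component of $L$. This enlarges $K'$ to a complex $K^+$, and $C$ to a contractible subcomplex $C^+$.

The map extends to $K^+\to K$ and induces a homeomorphism $K^+/C^+\to K/(v*L)$. Collapsing a contractible subcomplex is a homotopy equivalence [H, Proposition 0.17]. Hence $K^+\to K$ is a homotopy equivalence. ∎

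**Lemma 3.** *If $K$ has $M$ simplices, every sequence of moves starting at $K$ has length $O(M)$. A complex in which all vertex links are 2-connected, possibly the empty complex, is reached in time $O(M^2)$.*

*Proof.* Give a vertex or edge lying in $t$ triangles the weight $\max(1,t-1)$. The total weight is initially $O(M)$. We show that each move lowers it.

No weight in $K-v$ increases. A vertex or edge containing $v$, and lying in $t$ triangles, is replaced by $j\ge0$ copies. These lie in $t_1,\dots,t_j\ge2$ triangles, with $\sum t_i\le t$. Their total weight $\sum(t_i-1)$ is at most $\max(1,t-1)$, and is strictly smaller unless $j=1$. If $j=1$ for $v$ and for every edge at $v$, then $L$ has a single block, which contains all its vertices. Then $L$ is 2-connected, which was excluded.

So there are $O(M)$ moves. The total weight bounds the number of vertices and edges, and the number of triangles never grows. Thus every complex in the sequence has size $O(M)$, as does the disjoint union of its vertex links. Finding and performing a move therefore takes time $O(M)$. ∎

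## 3. Proof of Theorem 1

**Step 1: triangulate and apply the move.** Cut each tube of $X$ into three rings of squares, and cut each of these squares along a diagonal. Leave $\Gamma$ unchanged. The result $K$ is simplicial. Indeed, every cell outside $\Gamma$ has a vertex interior to a tube. The closed star of such a vertex embeds in $X$, since its vertices on the boundary of the tube are at most three consecutive vertices of one immersed path in a simplicial graph.

Discard the vertices and edges lying in no triangle. This takes time $O(N)$ and leaves $O(n)$ simplices, and the inclusion into $K$ is an equivalence up to arcs. Now apply the move for as long as possible.

By Lemmas 2 and 3, in time $O(n^2)$ we obtain a complex $Y$ with 2-connected vertex links and an equivalence up to arcs $p\colon Y\to K$. The map $p$ is simplicial, preserves dimension, and is injective on triangles. Let $Y_1,\dots,Y_k$ be the components of $Y$.

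**Step 2: tubes survive whole.** Since the links are 2-connected, every simplex of $Y$ lies in a triangle and every edge lies in at least two. An edge of $K$ interior to a tube lies in exactly two triangles. So if one of these triangles lifts to $Y$, then so does the other, and their unique lifts agree on that edge.

Hence, for each tube, either none of its triangles lifts, or the lifts fit together into a lift of the whole annulus. The interiors of the lifted annuli are embedded and disjoint, because their images under $p$ are. Thus $Y$ consists of the simplicial graph $\Gamma'=p^{-1}(\Gamma)$ and some of the original tubes, attached along lifts of their original attaching paths. These lifts are immersed, and they cover $\Gamma'$.

Restore the original squares on these tubes. Each $Y_i$ is now a tubular graph of graphs, and there are at most $n$ squares in total.

**Step 3: the pieces are Brady–Meier and nontrivial.** Restoring the squares does not change the link $\Lambda$ of a vertex of $\Gamma'$ as a topological space. So $\Lambda$ is connected, and $\Lambda\setminus\{x\}$ is nonempty and connected for every point $x$. An edge $\sigma$ of $\Lambda$ has an endpoint of valence two, namely the direction into a tube. If $x$ is its other endpoint, then $\Lambda\setminus\sigma$ is obtained from $\Lambda\setminus\{x\}$ by shortening a dangling arc, so the two are homeomorphic. Hence each $Y_i$ is Brady–Meier.

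Every vertex of $\Gamma'$ has valence at least two in $\Gamma'$, since it lies on an immersed closed path. Attaching a tube does not change Euler characteristic, so $\chi(Y_i)\le0$. Therefore $b_1(Y_i)=1+b_2(Y_i)-\chi(Y_i)\ge1$, and $\pi_1Y_i$ is infinite.

**Step 4: form the wedge.** By Step 1, $X$ is homotopy equivalent to a connected complex $Y^+$ obtained from $Y$ by attaching 0-cells and 1-cells. Choose a spanning tree in each $Y_i$, extend their union to a spanning tree of $Y^+$, and collapse it. This shows that
$$X\simeq Z=Y_1\vee\dots\vee Y_k\vee R_r$$
for some $r$. Comparing Euler characteristics gives
$$r=\chi(Y)-k+1-\chi(X)\le N,$$
so $Z$ can be written down in time $O(N)$.

We take the wedge at vertices of vertex graphs, so $Z$ is a tubular graph of graphs. By Steps 2 and 3, its vertex graphs have no leaves and none of its edges lies in exactly one square.

If $(k,r)=(0,0)$, then $Z$ is a point. If $(k,r)=(1,0)$, it is Brady–Meier. If $(k,r)=(0,1)$, it is a circle. Otherwise there are at least two summands. The wedge vertex then has disconnected link, and van Kampen's theorem gives the nontrivial free product
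$$\pi_1X\cong\pi_1Y_1*\dots*\pi_1Y_k*F_r. \tag{1}$$
This proves Theorem 1. ∎

## 4. The Grushko decomposition in general

In [K], the general Grushko algorithm uses the Brady–Meier theorem [BM], a double of each vertex group, and a theorem of Wilton [W1, Theorem 18]. Our move does not need the two ends of a tube to have equal length, so it applies directly. It remains only to show that the pieces are one-ended. The following extremal argument is in the spirit of [BM], [St] and [CM].

**Lemma 4.** *Let $Y$ be a connected graph with tubes in which every vertex link is homeomorphic to a 2-connected graph. Then $\pi_1Y$ is one-ended.*

*Proof.* The universal cover $\widetilde Y$ consists of trees, which cover the vertex graphs, and strips $\mathbb R\times[0,1]$, which cover the tubes. Each strip joins a line in one tree to a line in another. The trees and strips are the vertices and edges of the Bass–Serre tree [SW].

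The link $W(v)$ of a vertex $v$ of a tree $T$ can be described as follows. Its vertices are the neighbours of $v$ in $T$, and it has an edge $ab$ for each strip whose line passes through $a,v,b$. By hypothesis $v$ has at least two neighbours in $T$, and $W(v)$ stays connected after deleting one vertex or one edge.

Fix a compact set $D\subset\widetilde Y$, and colour each point outside $D$ by its component of $\widetilde Y\setminus D$. Every end of every tree acquires a colour. Corresponding ends of the two lines of a strip have the same colour. Call a subtree *mixed* if its ends do not all have the same colour. A mixed subtree must meet $D$.

Suppose one of the trees is mixed. Only finitely many are, so choose a mixed tree $T$ farthest from a fixed vertex of the Bass–Serre tree. With at most one exception, each strip at $T$ leads to an unmixed tree, and so the two ends of its line have the same colour. Root $T$ at a vertex on the line of the exceptional strip, or anywhere if there is none.

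Let $T_v$ be the subtree spanned by $v$ and its descendants. Choose $v$ farthest from the root with $T_v$ mixed, which is possible since $D$ is compact. For each child $a$ of $v$, the ends of $T_a$ have a single colour $c(a)$, and $c$ is not constant.

If $v$ is not the root, delete its parent from $W(v)$. If $v$ is the root, delete the edge of the exceptional strip, if there is one. What remains is a connected graph on the children of $v$. None of its edges comes from the exceptional strip, because a line through the root and another vertex contains the parent of that vertex. Each remaining edge $ab$ therefore comes from a line with equally coloured ends, one in $T_a$ and one in $T_b$. So $c$ is constant, a contradiction.

Thus no tree is mixed. Crossing strips, we see that all ends of all trees have one colour. Each tree or strip missing $D$ has this colour throughout, and each of the finitely many others has it outside a compact set. So $\widetilde Y\setminus D$ has exactly one unbounded component. ∎

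**Theorem 5.** *Let $G$ be the fundamental group of a finite graph of finitely generated free groups with cyclic edge groups. Suppose it is given by its underlying graph, bases of the vertex groups, and words for the edge generators, with total size $N$. Then the Grushko decomposition of $G$ can be computed in time $O(N^2)$.*

*Proof.* Represent each vertex group by a wedge of cycles of length three. For each trivial edge group, attach a path of length three. For each other edge group, attach a tube along the cyclic reductions of its two words. This gives a connected graph with tubes $X$, of size $O(N)$, with $\pi_1X\cong G$.

Triangulate as in Step 1, with one change. If a tube has ends of lengths $m\le m'$, use outer rings of $m$ and $m'$ squares. For the middle ring, triangulate a ring of $m$ squares, then subdivide one boundary edge, together with its triangle, into $m'-m+1$ parts.

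Apply the move for as long as possible, which takes time $O(N^2)$. The argument of Step 2 shows that the resulting components $Y_i$ are graphs with tubes. The argument of Step 4 gives (1), with the factors included, up to conjugacy, by the computed maps $p\colon Y_i\to X$.

By Lemma 4 each $\pi_1Y_i$ is one-ended, so it is neither free nor a nontrivial free product. Hence (1) is the Grushko decomposition. ∎
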